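\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{con}{Conjecture}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\cO{\mathcal{O}}
\def\db{\bar\partial}
\def\pf{{\it Proof:} }
\def\qed{\hfill{\bf Q.E.D.}\medskip}
\date{}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Balanced metrics and Bismut connections with holonomy in $SU(n)$\\
on quotients of locally homogeneous complex manifolds}
\vskip 1cm
{\bf Abstract}
\end{center}
Gutowski, Ivanov and Papadopoulos asserted, and Popovici later conjectured, that a compact complex manifold satisfying the $\partial\db$-lemma is balanced. We prove this for every manifold bimeromorphic to a finite quotient of a locally homogeneous complex manifold with vanishing first Chern class. The Lie group, the finite group and the resolution are arbitrary, and the lemma is needed only for $(1,1)$-forms on the resolution. We also determine which locally homogeneous manifolds of complex dimension $n\geq 3$ with vanishing first Bott--Chern class have a Bismut connection with restricted holonomy in $SU(n)$: the only obstruction is a closed semi-positive $(1,1)$-form that is trivial in Aeppli cohomology. The conjecture for general manifolds is not settled here.

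\section{Introduction}

Gutowski, Ivanov and Papadopoulos \cite{GIP} proposed a Calabi--Yau theorem for non-K\"ahler manifolds. According to it, a compact complex manifold with vanishing first Chern class should have a hermitian metric whose Bismut connection has restricted holonomy in $SU(n)$. When the canonical bundle is holomorphically trivial and $n\geq3$, such a metric exists exactly when the manifold is {\it balanced}, that is, when it has a hermitian form $\omega$ with $d\omega^{n-1}=0$. Fino and Grantcharov \cite{FG} used nilmanifolds to show that the proposal fails in general.

Their examples do not satisfy the $\partial\db$-lemma. For manifolds which do, the argument of \cite{GIP} depends on the following statement, made without proof in section 18 of that paper. It was later posed as a problem by Popovici \cite[section 6]{Po}.

\begin{con}
A compact complex manifold which satisfies the $\partial\db$-lemma is balanced.
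\end{con}

This is true for manifolds bimeromorphic to K\"ahler manifolds \cite{AB}. It is also true for the connected sums of $S^3\times S^3$ obtained by small conifold smoothings, by a theorem of Fu, Li and Yau \cite{FLY}.

To see the difficulty, call a real $(1,1)$-current {\it Aeppli exact} if it is the $(1,1)$-part $(d\eta)^{1,1}$ of an exact real current. Michelsohn \cite{Mi} proved that a compact complex manifold is not balanced if and only if it carries a non-zero positive Aeppli exact current. The $\partial\db$-lemma excludes such a current when it is {\it closed}. But in general the current is only {\it pluriclosed}, i.e. annihilated by $\partial\db$. One therefore has to produce a closed obstruction from one that is not closed.

The purpose of this paper is to do this for locally homogeneous manifolds, and then to pass to their quotients. The precise definition is in section three. It includes every compact quotient $\Gamma\backslash G$ of a Lie group with a left-invariant complex structure. We write $c_1^{BC}=0$ when the Ricci form of the Chern connection is $\partial\db$-exact, as it is when the canonical bundle is holomorphically trivial.

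\begin{theorem}\label{t1}
Let $X$ be a compact locally homogeneous complex manifold of complex dimension $n\geq 2$ with $c_1^{BC}(X)=0$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is balanced;
\item[(ii)] there is no invariant real one-form $\eta$ for which $(d\eta)^{1,1}$ is closed, semi-positive and non-zero.
\end{enumerate}
If $n\geq3$, they are also equivalent to
\begin{enumerate}
\item[(iii)] $X$ has a hermitian metric whose Bismut connection has restricted holonomy in $SU(n)$.
\end{enumerate}
\end{theorem}

One standard way to construct non-K\"ahler manifolds with the $\partial\db$-lemma is to start with a locally homogeneous manifold on which the lemma fails, divide by a finite group which removes the offending cohomology, and resolve the singularities \cite{ASTT,CST}. The result is in general not locally homogeneous, and it can be simply connected. Our second theorem shows that no such construction gives a counterexample to Conjecture 1 if the starting manifold has $c_1=0$.

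\begin{theorem}\label{t2}
Let $M$ be a compact complex manifold of dimension $n\geq2$ on which every closed Aeppli exact $(1,1)$-form is $\partial\db$-exact. Let $X$ be a compact locally homogeneous complex manifold of dimension $n$, and suppose that either
\begin{enumerate}
\item[(a)] $c_1^{BC}(X)=0$ and there is a dominant meromorphic map from $X$ to $M$, or
\item[(b)] $c_1(X)=0$ in $H^2(X,\bR)$ and $M$ is bimeromorphic to $X/F$, where $F$ is a finite group of biholomorphisms.
\end{enumerate}
Then both $X$ and $M$ are balanced. If moreover $c_1(M)=0$ and $n\geq3$, then $M$ has a hermitian metric whose Bismut connection has restricted holonomy in $SU(n)$.
\end{theorem}

The tangent bundle of $\Gamma\backslash G$ is trivial as a smooth complex bundle, so we obtain

\begin{corollary}
Conjecture 1 holds for every manifold bimeromorphic to a finite quotient of a compact manifold $\Gamma\backslash G$ with a left-invariant complex structure. In particular it holds for all resolutions of finite quotients of nilmanifolds and solvmanifolds with such a structure.
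\end{corollary}

These results fall short of Conjecture 1 itself, which we neither prove nor disprove.

Several ingredients come from earlier work. The completeness argument of section three is a complex analogue of the one used for unimodular affine structures \cite{GH}. The identity (\ref{levi}) extends the condition for pluriclosed metrics on six-dimensional nilmanifolds found in \cite{FPS}. Maximizing the volume in an Aeppli class is an idea from \cite{DP} and from the work on the Fino--Vezzoni conjecture, including its homogeneous case; see \cite{CM} and the references there. That work concerns positive definite forms, while the forms here are degenerate and their kernels need not be integrable. Resolutions of balanced spaces are studied in \cite{FX}. Proposition~\ref{pdown} is proved in \cite{CST} for the resolutions of group actions that admit a ``good factorization''.

The material is arranged in the following way. In section two we collect some formulae. In section three we construct entire curves. In section four we investigate semi-positive pluriclosed forms, and in section five the transverse metrics to which they lead. In section six we show that balanced metrics descend along generically finite maps. The two theorems are proved in sections seven and eight, and section nine contains examples.

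\section{Some useful formulae}

All manifolds are connected. Let $(M,g,J)$ be a compact hermitian manifold of complex dimension $n\geq2$ with K\"ahler form $\omega$. Its Lee form $\vartheta$ is defined by $d\omega^{n-1}=\vartheta\wedge\omega^{n-1}$. Up to signs which play no role below, the Ricci forms of the Chern and Bismut connections satisfy \cite{AI,GIP}
\begin{equation}\label{ric}
\rho^c=\rho^b+d(J\vartheta),\qquad J\vartheta=d^\dagger\omega\ .
\end{equation}
The Bismut connection has restricted holonomy in $SU(n)$ if and only if $\rho^b=0$. Replacing $g$ by $e^fg$ adds $(n-1)df$ to $\vartheta$, and it adds a fixed non-zero multiple of $(n-2)i\partial\db f$ to $\rho^b$ \cite[Lemma 1]{GIP}. The next lemma is known \cite{GIP,FG}.

\begin{lemma}\label{lcyt}
Suppose that $c_1^{BC}(M)=0$ and $n\geq3$. Then $M$ has a hermitian metric with $\rho^b=0$ if and only if it is balanced.
\end{lemma}

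\pf For a balanced metric $\rho^b=\rho^c$ is $\partial\db$-exact, so a conformal change makes it vanish. Conversely, if $\rho^b=0$ then $dJ\vartheta=\rho^c=dJdf$ for some real function $f$. After a conformal change we have $dJ\vartheta=0$. By (\ref{ric}) the form $J\vartheta$ is then closed and co-exact, and hence zero. \qed

The hypothesis on $M$ in Theorem~\ref{t2} says that the map $H^{1,1}_{BC}(M)\to H^{1,1}_A(M)$ from Bott--Chern to Aeppli cohomology is injective. This follows from the $\partial\db$-lemma. We shall use two consequences of it.

First, both groups can be computed with currents, and plurisubharmonic functions on $M$ are constant. Therefore {\it every closed positive Aeppli exact current on $M$ vanishes}.

Second, let $\mathcal P$ be the sheaf of real pluriharmonic functions. On any compact complex manifold the sequence $0\to\bR\to\cO\to\mathcal P\to0$ gives an exact sequence
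\begin{equation}\label{seq}
0\to H^1(\bR)\to H^1(\cO)\to H^{1,1}_{BC}(\bR)\to H^2(\bR)\ .
\end{equation}
On $M$ the last map is injective, so $b_1(M)=2h^{0,1}(M)$.

\section{Entire curves in locally homogeneous manifolds}

\leftline{\bf Definition}
A compact complex manifold $X$ is {\it locally homogeneous} if $X=\Gamma\backslash Y$, where $Y$ is its universal cover, $G$ is a connected Lie group acting effectively and transitively on $Y$ by biholomorphisms with compact isotropy, and $\Gamma$ is a discrete subgroup of $G$.
\vskip 0.3cm

We fix $o\in Y$ with isotropy group $K$, and denote the Lie algebras by $\fk\subset\g$. Since $\Gamma\backslash G$ is compact, $G$ is unimodular. The word {\it invariant} refers to $G$-invariant objects on $Y$. They are real analytic and descend to $X$. We fix an invariant hermitian metric.

For $a\in\g$ let $Z_a$ be the $(1,0)$-part of the vector field that $a$ generates on $Y$. It is holomorphic. We extend $a\mapsto Z_a$ complex linearly to $\g_\bC$.

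\begin{proposition}\label{pcomplete}
If $c_1^{BC}(X)=0$, then every vector field $Z_\xi$, $\xi\in\g_\bC$, generates a holomorphic action of $\bC$ on $Y$.
\end{proposition}

\pf The Ricci form of the invariant metric is invariant and equal to $i\partial\db f$, with $f$ a $\Gamma$-invariant function. The average of $f(gy)$ over $g\in\Gamma\backslash G$ is constant in $y$ and is again a potential. So the Ricci form vanishes. As $Y$ is simply connected, it carries a holomorphic $n$-form $\Omega$ of constant non-zero length. Each element of $G$ multiplies $\Omega$ by a holomorphic function of modulus one, hence by a constant. It follows that $\mathcal L_{Z_\xi}\Omega=c\,\Omega$ with $c=c(\xi)$ constant.

Let ${\rm vol}$ be the invariant volume form, a constant multiple of $\Omega\wedge\bar\Omega$. Let $\nu(y)\in\Lambda^{2n}\g^*$ be its pull-back by the evaluation map $\g\to T_yY$. We claim that $\nu$ is bounded away from zero. Its values form the $G$-orbit of $\nu(o)$. By unimodularity $\Lambda^{2n}\g^*\cong\Lambda^{\dim\fk}\g$ as $G$-modules, and $\nu(o)$ corresponds to a generator of $\Lambda^{\dim \fk}\fk$. The Killing form of $\g$ is negative definite on $\fk$, because $K$ is compact and the action is effective. It therefore induces an invariant quadratic form on $\Lambda^{\dim\fk}\g$ which is a non-zero constant on this orbit. This proves the claim.

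Let $\psi_t$ be the local flow of $Z_\xi+\bar Z_\xi$. Suppose that $y_t=\psi_t(o)$ has a maximal forward interval $[0,t_*)$ with $t_*<\infty$. The fields $Z_a$ form a finite dimensional Lie algebra, so $\psi_t^*Z_a=Z_{A_ta}$ for a one-parameter group $A_t\in GL(\g_\bC)$. For every real $t$ define a real linear map
\[
E_t:\g\to T^{1,0}_oY\cong T_oY,\qquad E_t(a)=Z_{A_ta}(o)\ .
\]
For $0\le t<t_*$ we have $Z_a(y_t)=d\psi_t(E_ta)$, and hence
\[
\nu(y_t)=e^{2t\,{\rm Re}\,c}\,E_t^*{\rm vol}_o\ .
\]
By the claim and continuity, $E_t$ is surjective for all $t\in[0,t_*]$.

Choose a continuous path $a(t)\in\g$ on $[0,t_*]$ with $E_ta(t)=Z_\xi(o)$. Then $Z_{a(t)}(y_t)=Z_\xi(y_t)$. Thus $y_t=g(t)o$, where $g(t)$ is the path in $G$ generated by $a(t)$. This path exists on $[0,t_*]$, so $y_t$ converges as $t\to t_*$, a contradiction.

The same argument applies to every $\xi$ and every base point. The flows for $\xi$ and $i\xi$ commute and give the action of $\bC$. \qed

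{}From here to the end of section five we assume that $c_1^{BC}(X)=0$.

\begin{corollary}\label{centire}
Let $\cH\subset TY$ be an invariant integrable distribution with $J\cH=\cH$. Then every vector of $\cH$ is tangent to a holomorphic map $\bC\to Y$ which is everywhere tangent to $\cH$.
\end{corollary}

\pf Choose $a\in\g$ whose vector field takes the given value at the given point. This field preserves the foliation and is tangent to the leaf at one point, so it is tangent to the whole leaf. The leaf is complex, so the $\bC$-orbit of $Z_a$ lies in it for small times. By analyticity the orbit is tangent to $\cH$ for all times. \qed

\section{Semi-positive pluriclosed forms}

Let $T$ be a non-zero invariant semi-positive $(1,1)$-form with $\partial\db T=0$. Let $r$ be its rank and $N\subset TY$ its kernel. Locally
\[
T=i\sum_{a=1}^r\phi^a\wedge\bar\phi^a
\]
with independent $(1,0)$-forms $\phi^a$. We regard $\alpha=(\partial\phi^a)$ and $\beta=(\db\phi^a)$ as $\bC^r$-valued two-forms.

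\subsection{The characteristic foliation}

On $N$ the equation $\partial\db T=0$ becomes $\sum\beta^a\wedge\bar\beta^a=\sum\alpha^a\wedge\bar\alpha^a$. Evaluating on $(V,W,\bar V,\bar W)$ with $V,W\in N^{1,0}$, we find
\begin{equation}\label{levi}
2\,{\rm Re}\,\langle\beta(V,\bar V),\beta(W,\bar W)\rangle
=|\alpha(V,W)|^2+|\beta(V,\bar W)|^2+|\beta(W,\bar V)|^2\ .
\end{equation}
Let
\[
\cH=\{v\in N:\ (i_vd\phi^a)|_N=0\ \hbox{ for all }a\}
\]
be the Cauchy characteristic distribution of $N$. It has constant rank by invariance. So it is integrable, and the flows of its sections preserve $N$ and $\cH$.

If $V+\bar V\in\cH$, then $\beta(V,\bar V)=0$, and so every term on the right of (\ref{levi}) vanishes for all $W$. Conversely, if these terms all vanish, then $i_Vd\phi^a$ and $i_{\bar V}d\phi^a$ both vanish on $N$. Hence $J\cH=\cH$, and $\cH^{1,0}$ is the set of $V\in N^{1,0}$ for which the right side of (\ref{levi}) is zero for all $W$.

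\subsection{Variation along the leaves}

\begin{proposition}\label{pliouville}
The flows of sections of $\cH$ preserve $T$, $\partial T$ and the complex structure of $TY/N$.
\end{proposition}

\pf Let $\cV$ be the annihilator of $N$, so that $\cV_\bC=E\oplus\bar E$ with $E$ spanned by the $\phi^a$. The Lie derivative defines a flat connection $\nabla$ on $\cV$ along $\cH$. We regard $T$ as a section $\tau$ of $\Lambda^2\cV$; then $\nabla_v\tau=i_vdT$. For $V\in\cH^{1,0}$, decomposition into types gives
\begin{equation}\label{PR}
\nabla_V\tau=P+\bar R,\qquad P=i_V\partial T\in\Lambda^{1,1}\cV,\qquad R=i_{\bar V}\partial T\in\Lambda^{2,0}\cV\ .
\end{equation}
In particular $i_wi_v\partial T=0$ for sections $v,w$ of $\cH$. Since $\partial T$ is closed, Cartan's formula gives
\begin{equation}\label{closed}
\mathcal L_v(i_w\partial T)-\mathcal L_w(i_v\partial T)-i_{[v,w]}\partial T=-d(i_wi_v\partial T)=0\ .
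\end{equation}
So $v\mapsto i_v\partial T$ is a $\nabla$-closed one-form along the leaves with values in $\Lambda^2\cV_\bC$. Also $\nabla_{\bar V}E\subset E$, because $d\phi^a$ has no $(0,2)$-part.

Take an entire curve tangent to $\cH$, with coordinate $t$, and let $V$ be the image of $\partial/\partial t$. Trivialize the pull-back of $\cV$ by parallel sections. Then $\tau$, $P$ and $R$ are skew $2r\times2r$ matrices depending on $t\in\bC$, and $\tau$ is real and invertible. By (\ref{PR}) and (\ref{closed}),
\[
\tau_t=P+\bar R,\qquad P_{\bar t}=R_t\ .
\]
For reasons of type, ${\rm tr}(\tau^{-1}R)=0$, and ${\rm tr}(\tau^{-1}A\tau^{-1}B)=0$ unless the types of $A$ and $B$ add up to $(2,2)$. Put $u=\frac12\log\det\tau$. Then $u_t=\frac12{\rm tr}(\tau^{-1}P)$. Differentiating ${\rm tr}(\tau^{-1}R)=0$ gives ${\rm tr}(\tau^{-1}R_t)={\rm tr}(\tau^{-1}\bar R\tau^{-1}R)$. Hence
\[
u_{t\bar t}=\tfrac12{\rm tr}(\tau^{-1}\bar R\tau^{-1}R)-\tfrac12{\rm tr}(\tau^{-1}\bar P\tau^{-1}P)\ .
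\]
In a real basis which is orthonormal for $T$, the matrix $\tau^{-1}P$ is symmetric and $\tau^{-1}R$ is skew. So, with Hilbert--Schmidt norms in this basis,
\begin{equation}\label{super}
u_{t\bar t}=-\tfrac12|P|^2-\tfrac12|R|^2,\qquad |u_t|^2\leq\tfrac r2|P|^2\ .
\end{equation}
Thus $e^{u/r}$ is a positive superharmonic function on $\bC$, and so it is constant. By (\ref{super}), $P=R=0$ and $\tau$ is constant.

The subspaces $E_t$ now depend holomorphically on $t$ and define complex structures compatible with the fixed symplectic form $\tau$. They give a holomorphic map from $\bC$ to the Siegel space. This is a bounded domain, so $E_t$ is constant.

By Corollary~\ref{centire} this applies in every direction of $\cH$. So $\tau$ and $E$ are parallel, and $i_v\partial T=0$ for $v\in\cH$. As $\partial T$ is closed, $\mathcal L_v\partial T=0$. \qed

\subsection{Increasing the rank}

A one-form $\eta$ is {\it basic} for $\cH$ if $i_v\eta=0$ and $i_vd\eta=0$ for all $v\in\cH$.

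\begin{proposition}\label{prank}
If $\cH\neq N$, there is an invariant real one-form $\eta$, basic for $\cH$, such that $T+\epsilon(d\eta)^{1,1}$ is semi-positive with kernel $\cH$ for all small $\epsilon>0$.
\end{proposition}

\pf For $Z\in(TY/N)^{1,0}$ with components $z^a=\phi^a(Z)$, put
\[
S_Z=\big(i_Z\partial T+\overline{i_Z\partial T}\,\big)\big|_N=i\sum_a(\bar z^a\beta^a-z^a\bar\beta^a)\big|_N\ .
\]
This is a real $(1,1)$-form on $N/\cH$, and
\[
-iS_Z(V,\bar V)=2\,{\rm Re}\,\langle\beta(V,\bar V),z\rangle\ .
\]
Let $C_y$ be the set of $Z$ at $y$ for which $S_Z$ is positive definite on $N/\cH$. It is an open convex cone. It is not empty: by (\ref{levi}) it contains the vector with $z=\sum_j\beta(W_j,\bar W_j)$, where $\{W_j\}$ is a basis of $N^{1,0}$.

The cones $C_y$ are permuted by $G$. They are also permuted by the flows of sections of $\cH$. Indeed, by Proposition~\ref{pliouville} such a flow carries $Z$ to a $(1,0)$-vector $Z_s$, and it carries $S_Z$ to $S_{Z_s}$. If $Z\in C_y$, then the hermitian forms $S_{Z_s}$ are non-degenerate on $N/\cH$ for all $s$, so they remain positive definite.

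Let $Z(y)\in C_y$ be the barycentre of the intersection of $C_y$ with the unit ball of $T$. Both $G$ and the flows act isometrically on $TY/N$, so they preserve the section $Z$. Therefore
\[
\eta=-i_{Z+\bar Z}T=i\sum_a(\bar z^a\phi^a-z^a\bar\phi^a)
\]
is invariant and basic. Since $J\cH=\cH$, the form $(d\eta)^{1,1}$ descends to $TY/\cH$. Its restriction to $N/\cH$, which is the kernel of $T$ there, is the positive definite form $S_Z$. The result follows. \qed

\section{Transverse metrics}

\leftline{\bf Definition}
A {\it transverse metric} is a non-zero invariant semi-positive pluriclosed $(1,1)$-form for which $N=\cH$.
\vskip 0.3cm

Let $T$ be a transverse metric of rank $r$. By Proposition~\ref{pliouville}, the local leaf spaces of $\cH$ are complex manifolds of dimension $r$, the projections to them are holomorphic, and $T$ is pulled back from a pluriclosed hermitian metric. Consider the finite dimensional space
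\[
B=\{(d\eta)^{1,1}:\ \eta\hbox{ real, invariant and basic for }\cH\}\ .
\]
Its elements are also pulled back from the local leaf spaces. There are two cases to consider.

\begin{lemma}\label{lsmaller}
If $B$ contains a non-zero semi-positive form, then it contains a transverse metric of rank less than $r$.
\end{lemma}

\pf Let $T'=(d\eta)^{1,1}$ be a semi-positive element of $B$ of maximal rank, with kernel $N'$ and characteristic distribution $\cH'$. Since $T'$ is locally a pull-back, $\cH\subset\cH'$. So forms basic for $\cH'$ are basic for $\cH$. Maximality and Proposition~\ref{prank} then give $N'=\cH'$.

Suppose that $T'$ has rank $r$. By invariance, $|\eta(v)|^2\leq C\,T'(v,Jv)$ for all $v\in TY$. Proposition~\ref{pcomplete} gives an entire curve $f$ with $f'(0)\notin\cH$. Put
\[
A(s)=\int_{|t|<s}f^*T'=\int_{|t|=s}f^*\eta>0\ .
\]
The Cauchy--Schwarz inequality gives $A(s)^2\leq C'sA'(s)$, as in the length-area argument of Ahlfors. So $(1/A)'\leq-1/(C's)$, and $1/A$ becomes negative for large $s$. This is impossible. \qed

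\begin{lemma}\label{lclosed}
If $B$ contains no non-zero semi-positive form, then $T+B$ contains a closed semi-positive form of rank $r$.
\end{lemma}

\pf The semi-positive elements of $T+B$ form a closed convex set which contains no ray, so this set is compact. Let $\omega$ be a point of it at which the determinant on $TY/\cH$, taken relative to $T$, is maximal. Then $\omega$ is a pluriclosed metric on the local leaf spaces. If $r=1$, it is closed. For $r\geq2$, the vanishing of the first variation gives
\begin{equation}\label{crit}
d\eta\wedge\omega^{r-1}=0
\end{equation}
for every invariant basic one-form $\eta$, real or complex.

Define a $(1,0)$-form $\theta$ on the local leaf spaces by $\partial\omega^{r-1}=\theta\wedge\omega^{r-1}$. Its pull-back is invariant and basic, so (\ref{crit}) gives $\db\theta\wedge\omega^{r-1}=0$. Therefore
\begin{equation}\label{one}
i\partial\db\omega^{r-1}=i\theta\wedge\bar\theta\wedge\omega^{r-1}\ .
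\end{equation}
If $r=2$, the left side vanishes, so $\theta=0$ and $d\omega=0$.

If $r\geq3$, write $\partial\omega=\frac1{r-1}\theta\wedge\omega+p$ with $p$ primitive. Using $\partial\db\omega=0$ and the Hodge--Riemann relations, we get
\begin{equation}\label{two}
i\partial\db\omega^{r-1}=(r-1)(r-2)\,i\partial\omega\wedge\db\omega\wedge\omega^{r-3}
=\frac{r-2}{r-1}\,i\theta\wedge\bar\theta\wedge\omega^{r-1}-c_r|p|^2\omega^r
\end{equation}
with $c_r>0$. Comparing (\ref{one}) and (\ref{two}) gives $\theta=0$ and $p=0$. \qed

\begin{remark}
No integration by parts is used here. This matters because the group induced by $G$ on the leaf space need not be unimodular.
\end{remark}

\section{Balanced metrics and generically finite maps}

No homogeneity is assumed in this section. Let $(M,\gamma)$ be a compact hermitian manifold of complex dimension $n\geq 2$. The next lemma adapts Demailly's regularization of closed currents \cite{De}.

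\begin{lemma}\label{lreg}
Let $\Theta$ be an exact real current of degree two such that $T=\Theta^{1,1}$ is positive. Then there are smooth exact real two-forms $\Theta_\epsilon$ converging weakly to $\Theta$, and functions $\lambda_\epsilon\geq0$, such that
\[
\Theta_\epsilon^{1,1}\geq-\lambda_\epsilon\gamma,\qquad\sup_{\epsilon}\sup_M\lambda_\epsilon<\infty,\qquad\int_M\lambda_\epsilon\gamma^n\to0\ .
\]
\end{lemma}

\pf Let $\pi:TM\to M$ be the projection and $\Phi(x,v)=\exp_xv$. Let $U$ be the Mathai--Quillen Thom form of the Chern connection \cite{MQ}, in its version supported in the unit ball bundle. It is closed, and it is a universal expression in $v$, the covariant differential $Dv$ and the curvature. Its restriction to a fibre is a non-negative density of integral one. Let $U_\epsilon$ be its pull-back by $v\mapsto v/\epsilon$, and put
\[
\Theta_\epsilon=\pi_*(\Phi^*\Theta\wedge U_\epsilon)\ .
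\]
Near the zero section, $(\pi,\Phi)$ is a diffeomorphism onto a neighbourhood of the diagonal. So $\Theta_\epsilon$ is smooth. It is exact, and it tends weakly to $\Theta$.

Fix $x\in M$ and a holomorphic frame of $TM$ whose connection form vanishes at $x$. Over $x$ we have $Dv=dv$. The term of $U_\epsilon$ with $k$ curvature factors then has horizontal degree $2k$, and its coefficients are $\epsilon^{2k-2n}$ times smooth functions of $v/\epsilon$. In these coordinates $\Phi$ is a holomorphic map plus a smooth term of order $|v|^2$. So for a horizontal unit vector $e$,
\[
d\Phi(Je)=J\,d\Phi(e)+O(|v|^2)\ .
\]
Since $\Theta(w,Jw)=T(w,Jw)$ for every $w$, it follows that
\begin{equation}\label{split}
\Theta_\epsilon(e,Je)=\int_{T_xM}T\big(d\Phi(e),J\,d\Phi(e)\big)\,U_\epsilon+\langle\Theta,\chi\rangle\ .
\end{equation}
Here $\chi$ collects the $O(|v|^2)$ error and the term with $k=1$. It is a test form supported in a ball $B(x,C\epsilon)$, and $|\nabla^j\chi|\leq C_j\epsilon^{2-2n-j}$ uniformly in $x$ and $e$. The first term in (\ref{split}) is non-negative.

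To estimate the second, write $\Theta=T+\sigma+\bar\sigma$ with $\sigma$ of type $(2,0)$. From $d\Theta=0$ we have $\db\sigma=-\partial T$. By Hodge theory, $\sigma$ is the sum of a holomorphic form and the image of $T$ under a pseudodifferential operator of order zero. Hence
\[
\langle\Theta,\chi\rangle=\langle T,Q\chi\rangle+O(\epsilon^2)
\]
for a fixed pseudodifferential operator $Q$ of order zero. We have
\[
|Q\chi(y)|\leq C\epsilon^2\big(\epsilon+d(x,y)\big)^{-2n}\ .
\]
For $d(x,y)\gg\epsilon$ this follows from $\|\chi\|_{L^1}\leq C\epsilon^2$ and the bound $C d^{-2n}$ on the kernel of $Q$. For the remaining $y$ it follows from $\sup|Q\chi|\leq C\|\hat\chi\|_{L^1}\leq C\epsilon^{2-2n}$ in a chart.

So if $\mu$ is the trace measure of $T$, we can take
\[
\lambda_\epsilon(x)=C\epsilon^2+C\epsilon^2\int_M\big(\epsilon+d(x,y)\big)^{-2n}\,d\mu(y)\ .
\]
By Fubini's theorem, its integral is $O(\epsilon^2|\log\epsilon|)$. For a positive pluriclosed $(1,1)$-current, Skoda's monotonicity theorem \cite{Sk} gives $\mu(B(x,s))\leq Cs^{2n-2}$. Summing over dyadic annuli shows that $\lambda_\epsilon$ is uniformly bounded. \qed

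\begin{proposition}\label{pdown}
Let $q:W\to M$ be a surjective holomorphic map between compact complex manifolds of the same dimension. If $W$ is balanced, then so is $M$.
\end{proposition}

\pf Let $\omega$ be a balanced metric on $W$. The current $\Psi=q_*\omega^{n-1}$ is closed. It has integrable coefficients, since $q$ is a finite covering outside sets of measure zero. As $\omega$ dominates a multiple of $q^*\gamma$, we have $\Psi\geq c\gamma^{n-1}$ with $c>0$.

Let $T=\Theta^{1,1}$ be a positive Aeppli exact current on $M$. With the notation of Lemma~\ref{lreg},
\[
c\int_M(\Theta_\epsilon^{1,1}+\lambda_\epsilon\gamma)\wedge\gamma^{n-1}
\leq\int_M(\Theta_\epsilon^{1,1}+\lambda_\epsilon\gamma)\wedge\Psi=\int_M\lambda_\epsilon\,\gamma\wedge\Psi\ .
\]
The right side tends to zero, because $\lambda_\epsilon$ is bounded and tends to zero in measure. The left side tends to $c\int_M T\wedge\gamma^{n-1}$. So $T=0$, and $M$ is balanced by Michelsohn's theorem. \qed

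\section{Proof of Theorem~\ref{t1}}

The equivalence of (i) and (iii) is Lemma~\ref{lcyt}. If $\omega$ is balanced, then $\int_X(d\eta)^{1,1}\wedge\omega^{n-1}=0$ for every $\eta$. So (i) implies (ii).

Now assume (ii). Let $B_0$ be the space of forms $(d\eta)^{1,1}$ with $\eta$ real and invariant. Its elements are pluriclosed. We claim that $B_0$ contains no non-zero semi-positive form.

Suppose that it does. By Proposition~\ref{prank}, such a form of maximal rank is a transverse metric. So we may choose a transverse metric $T\in B_0$ of {\it minimal} rank. The associated space $B$ is contained in $B_0$. By minimality and Lemma~\ref{lsmaller}, $B$ contains no non-zero semi-positive form. Then Lemma~\ref{lclosed} gives a non-zero closed semi-positive form in $T+B\subset B_0$. This contradicts (ii) and proves the claim.

Let $\gamma$ be an invariant hermitian form. By the claim, the semi-positive elements of $\gamma+B_0$ form a compact set. A point $\omega$ of maximal determinant is positive definite, and it satisfies $d\eta\wedge\omega^{n-1}=0$ for every invariant $\eta$. By Stokes' theorem, $\int_X\eta\wedge d\omega^{n-1}=0$. Taking $\eta=*\,d\omega^{n-1}$ shows that $\omega$ is balanced. \qed

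\section{Proof of Theorem~\ref{t2}}

In both cases there is a dominant meromorphic map from $X$ to $M$. Resolving its graph gives a compact complex manifold $W$, a modification $p:W\to X$ and a surjective holomorphic map $q:W\to M$.

We first reduce (b) to (a). Quotient singularities are rational and $h^{0,1}$ is a bimeromorphic invariant of manifolds, so
\[
\dim_\bC H^1(X,\cO)^F=h^{0,1}(M)\ .
\]
The map $q^*$ embeds $H^1(M,\bR)$ in $H^1(W,\bR)=H^1(X,\bR)$, and its image consists of $F$-invariant classes. We saw in section two that $b_1(M)=2h^{0,1}(M)$. Hence the injection $H^1(X,\bR)^F\to H^1(X,\cO)^F$ is onto. Taking $F$-invariants in (\ref{seq}), we find that $H^{1,1}_{BC}(X,\bR)^F\to H^2(X,\bR)$ is injective. The class $c_1^{BC}(X)$ is $F$-invariant and maps to $c_1(X)=0$. So it vanishes, and (a) holds.

Assume (a). If $X$ is not balanced, Theorem~\ref{t1} gives a non-zero closed semi-positive Aeppli exact form $T$ on $X$. Then $q_*p^*T$ is a non-zero closed positive Aeppli exact current on $M$. This was excluded in section two, so $X$ is balanced.

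Alessandrini and Bassanelli \cite{AB} proved that a smooth modification of a compact balanced manifold is balanced. Thus $W$ is balanced, and Proposition~\ref{pdown} shows that $M$ is balanced.

Finally, if $c_1(M)=0$, then the Chern Ricci form of $M$ is an exact $(1,1)$-form. By hypothesis it is $\partial\db$-exact, and Lemma~\ref{lcyt} applies. \qed

\section{Examples}

{\bf Example 1.} A nilmanifold with a left-invariant complex structure has holomorphically trivial canonical bundle \cite{BDV}. So Theorem~\ref{t1} decides the proposal of \cite{GIP} for all such manifolds with $n\geq3$, whatever their nilpotency step. For instance, take $(1,0)$-forms with
\[
d\phi^1=d\phi^2=0,\qquad d\phi^3=\phi^1\wedge\phi^2+t\,\phi^1\wedge\bar\phi^1,\qquad t\in\mathbb Q\ .
\]
For $t=0$ this is the Iwasawa manifold. For $t\neq0$, the form $\eta=i(\phi^3-\bar\phi^3)/2t$ has $(d\eta)^{1,1}=i\phi^1\wedge\bar\phi^1$, which is closed and semi-positive. Hence there is no Bismut connection with restricted holonomy in $SU(3)$. By Theorem~\ref{t2}, no finite quotient has a resolution which satisfies the $\partial\db$-lemma. No non-zero $(1,1)$-form here is the differential of an invariant one-form, so condition (ii) cannot be tested only on exact forms.

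\medskip
{\bf Example 2.} Let $X=\Gamma\backslash G$ with $G$ a complex Lie group. Then $(d\eta)^{1,1}=0$ for every invariant $\eta$, and $X$ is balanced, as is well known. By Proposition~\ref{pdown} and \cite{AB}, every resolution $M$ of every finite quotient of $X$ is balanced. If $n\geq3$ and the canonical bundle of $M$ is holomorphically trivial, Lemma~\ref{lcyt} gives a Bismut connection with restricted holonomy in $SU(n)$. This includes the three families constructed in \cite{CST}, and it needs no condition on the action.

\medskip
{\bf Example 3.} An Inoue surface of type $S_M$ is a solvmanifold with $c_1=0$ and $c_1^{BC}\neq0$. Its universal cover is $\{(w,z)\in\bC^2:{\rm Im}\,w>0\}$, on which $\partial/\partial w$ is not complete. The form
\[
T=({\rm Im}\,w)\,i\,dz\wedge d\bar z
\]
is invariant, semi-positive and pluriclosed, but it is not constant along the leaves $z={\rm const}$ of its kernel. So Propositions~\ref{pcomplete} and~\ref{pliouville} both fail if $c_1^{BC}=0$ is weakened to $c_1=0$. This is why the proof of Theorem~\ref{t2} must first deduce $c_1^{BC}(X)=0$ from the hypothesis on $M$.

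\end{document}
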